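\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Subdivisions and cut vertices]{The $e$-positivity of subdivisions and cut vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a connected graph has a cut vertex whose deletion leaves at least four connected components, then only finitely many of its subdivisions are $e$-positive. The number four is best possible. More precisely, a large $n$-vertex graph with such a cut vertex is not $e$-positive if it is a subdivision of a graph with at most $\log\log n/(24\log\log\log n)$ edges. Hence the conjecture of Dahlberg, She and van Willigenburg on trees with a vertex of degree four has at most finitely many exceptions with any given number of leaves. We also prove that a large connected graph is not $e$-positive if the deletion of some vertex leaves three components that each have at least $\exp((\log n)^{2/3+\epsilon})$ vertices. The previous threshold was of order $\sqrt n$.
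\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Stanley introduced the chromatic symmetric function of a graph in 1995 \cite{Stan95}. Since then a central question has been which graphs are $e$-positive, that is, have a chromatic symmetric function that is a nonnegative linear combination of elementary symmetric functions. Hikita \cite{Hikita} proved the Stanley--Stembridge conjecture that incomparability graphs of $(3+1)$-free posets are $e$-positive. These graphs are claw-free, and a vertex at which many branches meet tends to destroy $e$-positivity.

Dahlberg, She and van Willigenburg \cite{DSvW} made this tendency precise. They showed that a connected $n$-vertex graph is not $e$-positive if the deletion of a vertex leaves $d\geq 3$ components with $d\geq\log_2n+1$, and conjectured that for trees $d\geq4$ is enough. Zheng \cite{Zheng} lowered their bound to $d\geq6$. Tom \cite{Tom} lowered it to $d\geq 5$, and settled $d=4$ when no component is a single vertex. He also showed that, apart from one special configuration, $d\geq3$ is enough when the vertices outside the two largest components number at least $\sqrt n$. Building on a calculation of Zheng, he deduced the conjecture for spiders, where the trees in question are the subdivisions of the star $K_{1,4}$. Li \cite{Li} found further necessary conditions, and verified the conjecture for trees with at most 21 vertices.

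The general bounds above all come from exhibiting a missing connected partition. That method cannot reach $d=4$, since the spiders $S(6m,6m-2,1,1)$ have a connected partition of every type \cite{Tom}. In this paper we give a method that does reach $d=4$, and that applies to subdivisions of an arbitrary graph in place of $K_{1,4}$. Our main result, given in Theorem~\ref{the:main}, is the following. A \emph{thread} is a maximal path or cycle whose interior vertices have degree 2, so a subdivision of a graph with $\ell$ edges has at most $\ell$ threads.

\begin{theorem*}
Let $n$ be sufficiently large, and let $G$ be an $n$-vertex connected graph with at most
$$\frac{\log\log n}{24\log\log\log n}$$
threads. If $G$ has a cut vertex whose deletion leaves $d\geq4$ connected components, then $G$ is not $e$-positive.
\end{theorem*}

The bound $d\geq4$ is optimal, because the spiders $S(m+1,m,1)$ have three threads and are $e$-positive \cite{DFvW}. We do not remove the hypothesis on threads, so the conjecture itself remains open.

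The paper is organized as follows. Section~\ref{sec:background} collects the background. In Section~\ref{sec:partitions} we prove the following in Theorem~\ref{the:third}. It has no hypothesis on threads, and replaces Tom's $\sqrt n$ by a quantity smaller than every power of $n$.

\begin{theorem*}
Let $\epsilon>0$ and let $n$ be sufficiently large in terms of $\epsilon$. Let $G$ be an $n$-vertex connected graph with a cut vertex whose deletion leaves $d\geq3$ connected components. If the components other than the two largest have at least $\exp((\log n)^{2/3+\epsilon})$ vertices in total, then $G$ is not $e$-positive.
\end{theorem*}

In Section~\ref{sec:threads} we prove a new necessary condition for $e$-positivity, Theorem~\ref{the:local}. It says that a small part of an $e$-positive graph that is separated from the rest by long threads can be covered by disjoint connected sets of equal size. We prove it by building a specialization that is nonnegative on every elementary symmetric function but negative on the chromatic symmetric function. In Section~\ref{sec:trees} we combine these results, and in Section~\ref{sec:further} we describe what remains to be done.

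\section{Background}\label{sec:background}

All graphs are finite and simple, apart from the infinite graphs $\Gamma^\infty$ in Section~\ref{sec:threads}, and $\log$ is the natural logarithm. The \emph{size} of a graph or of a set of vertices is its number of vertices. The \emph{spider} $S(\lambda_1,\ldots,\lambda_d)$ is the tree obtained by joining a new vertex to one end of each of $d$ disjoint paths of sizes $\lambda_1,\ldots,\lambda_d$.

The \emph{chromatic symmetric function} of $G$ is $X_G=\sum_\kappa\prod_v x_{\kappa(v)}$, summed over the proper colourings $\kappa$ of $G$ by positive integers. The elementary symmetric functions $e_i$ and the power sum symmetric functions $p_j$ are related by
\begin{equation}\label{eq:newton}
\sum_{i\geq0}e_iz^i=\exp\Big(\sum_{j\geq1}(-1)^{j-1}p_j\frac{z^j}{j}\Big).
\end{equation}
We call $G$ \emph{$e$-positive} if $X_G$ is a nonnegative linear combination of products of the $e_i$.

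A \emph{connected partition} of $G$ is a partition of its vertex set into \emph{blocks} that each induce a connected subgraph. Its \emph{type} is the integer partition formed by the sizes of the blocks. If no connected partition has type $\lambda$, then $G$ is \emph{missing} a connected partition of type $\lambda$.

\begin{theorem}\cite[Proposition 1.3.3]{Wolfgang}\label{the:wolfgang}
A connected $n$-vertex graph that is missing a connected partition of some type $\lambda\vdash n$ is not $e$-positive.
\end{theorem}

For a set $B$ inducing a connected subgraph, let $w(B)$ be the number of spanning trees of that subgraph that contain no broken circuit. This is the absolute value of the linear coefficient of its chromatic polynomial. We only need that $w(B)$ is at least 1 and at most the number of spanning trees. By \cite[Theorems 2.6 and 2.9]{Stan95},
\begin{equation}\label{eq:bond}
X_G=\sum_\pi\prod_{B\in\pi}(-1)^{|B|-1}w(B)\,p_{|B|},
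\end{equation}
where $\pi$ runs over the connected partitions of $G$. This gives a second test for $e$-positivity.

\begin{lemma}\label{lem:test}
Let $t_1,t_2,\ldots$ be real numbers such that the power series $\exp(\sum_j t_jz^j/j)$ has nonnegative coefficients. If $G$ is $e$-positive, then
$$Z_G:=\sum_\pi\prod_{B\in\pi}w(B)\,t_{|B|}\geq0,$$
where $\pi$ runs over the connected partitions of $G$.
\end{lemma}

\begin{proof}
The algebra homomorphism $p_j\mapsto(-1)^{j-1}t_j$ sends every $e_i$ to a nonnegative number by \eqref{eq:newton}, and sends $X_G$ to $Z_G$ by \eqref{eq:bond}.
\end{proof}

\subsection{Threads}
Let $G$ be a connected graph that has an edge and is not a cycle. A \emph{node} is a vertex whose degree is not 2. A \emph{thread} is a path joining two nodes, or a cycle from a node to itself, whose other vertices all have degree 2 in $G$. Its \emph{length} is its number of edges. Every edge lies in exactly one thread, and if there are $\ell$ threads then there are at most $\ell+1$ nodes. Subdividing an edge does not change the number of threads, and a tree with $L\geq2$ leaves has at most $2L-3$ threads.

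\section{Cut vertices and connected partitions}\label{sec:partitions}

Throughout this section $G$ is an $n$-vertex connected graph, and $v$ is a vertex whose deletion leaves at least three components. Let $A$ and $B$ be the two largest components, with sizes $a\geq b$, and let $c$ be the total size of the others. Thus $n=a+b+c+1$.

As in \cite{DSvW,Tom,Zheng}, we use the following observation. A block that avoids $v$ lies in a single component, so
\begin{equation}\label{eq:obs}
\text{a block of size at least $c+1$ that avoids $v$ lies in $A$ or in $B$.}
\end{equation}
When $b$ is small we can rely on a result of Tom.

\begin{theorem}\cite[Section 3]{Tom}\label{the:tom}
If $c\geq2$, and either $b\leq2c-2$ or $2c\leq b\leq c^2/2$, then $G$ is missing a connected partition of some type.
\end{theorem}

The value of $b$ omitted here causes no difficulty for large $c$.

\begin{lemma}\label{lem:special}
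If $c\geq6$ and $b=2c-1$, then $G$ is missing a connected partition of some type.
\end{lemma}

\begin{proof}
We have $n\geq5c-1$. The sums of $q$ integers from $[2c,3c-1]$ fill the interval $[2qc,q(3c-1)]$, so if $n\neq6c-1$ then some $\lambda\vdash n$ has all its parts in $[2c,3c-1]$. In a connected partition of this type no block fits in $B$. By \eqref{eq:obs}, the block containing $v$ then has size at least $b+c+1=3c$, which is impossible.

If $n=6c-1$, then $a=3c-1$ and some $\lambda\vdash n$ has five parts, each at least $c+1$. At most two such blocks fit in $A$ and at most one fits in $B$, contradicting \eqref{eq:obs}.
\end{proof}

For large $b$ we use a divisibility criterion.

\begin{lemma}\label{lem:common}
Suppose that an integer $k\geq\frac{3c}{2}+1$ divides one of $a+1,\ldots,a+c$ and also one of $b+1,\ldots,b+c$. Then $G$ is missing a connected partition of some type.
\end{lemma}

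\begin{proof}
Write $a+i=\alpha k$ and $b+j=\beta k$ with $1\leq i,j\leq c$, and let $q=\alpha+\beta\geq2$. Then $n=qk+\rho$, where $\rho=c+1-i-j$. Let $\lambda\vdash n$ have $q$ parts, any two of which differ by at most 1. Since $n/q\geq k-\frac{c-1}{2}\geq c+1$, every part is at least $c+1$.

If $\rho\geq0$ then every part is at least $k$. If $\rho<0$ then every part is at most $k$, and the parts fall short of $k$ by $-\rho$ in total. In both cases any $m$ parts have sum at least $mk+\min(\rho,0)$. Now $\rho>-i$ and $\rho>-j$, so any $\alpha$ parts have sum greater than $a$, and any $\beta$ parts have sum greater than $b$. By \eqref{eq:obs}, a connected partition of type $\lambda$ would have at most $1+(\alpha-1)+(\beta-1)<q$ blocks, which is absurd.
\end{proof}

\begin{example}\label{ex:common}
Suppose the components have sizes $21,13,2,1$, so that $c=3$. Since $8$ divides both $24$ and $16$, the graph is missing a connected partition of type $(8,8,8,7,7)$.
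\end{example}

To find a suitable $k$ we use an estimate of Matom\"aki, Radziwi\l\l, Shao, Tao and Ter\"av\"ainen, which rests on Vinogradov's method. We state only the case that we need.

\begin{theorem}\cite[Section 1.3, Equidistribution estimate, part (ii)]{MRSTT}\label{the:equi}
Fix $\epsilon'>0$ and a smooth $\mathbb Z^2$-periodic function $\Phi:\mathbb R^2\to\mathbb R$. Let $x\geq2$, let $I\subseteq[x,2x]$ be an interval, and let $0\leq N_1,N_2\leq\exp((\log x)^{3/2-\epsilon'})$. Then
$$\sum_{p\in I,\ p\text{ prime}}\Phi\Big(\frac{N_1}p,\frac{N_2}p\Big)=\int_I\Phi\Big(\frac{N_1}t,\frac{N_2}t\Big)\frac{dt}{\log t}+O_{\epsilon',\Phi}\Big(\frac{x}{(\log x)^2}\Big).$$
\end{theorem}

\begin{theorem}\label{the:third}
Let $\epsilon>0$. If $n$ is sufficiently large in terms of $\epsilon$ and
$$c\geq\exp\big((\log n)^{2/3+\epsilon}\big),$$
then $G$ is missing a connected partition of some type, and hence is not $e$-positive.
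\end{theorem}

\begin{proof}
Since $c$ is large, Theorem~\ref{the:tom} and Lemma~\ref{lem:special} let us assume that $a\geq b>c^2/2$. Let $x=\frac{3c}2+1$ and $I=[x,\frac{8c}5]$. By hypothesis $a,b\leq n\leq\exp((\log x)^{3/2-\epsilon'})$ for some $\epsilon'>0$ depending only on $\epsilon$.

Fix a smooth function $\psi:\mathbb R\to[0,1]$ of period 1 that vanishes on $[0,\frac38]$ and has mean $\frac35$. Let $\Psi$ be an antiderivative of $\psi-\frac35$, which is periodic and so bounded. For $N\in\{a,b\}$, integration by parts and the monotonicity of $t^2/\log t$ on $I$ give
$$\int_I\Big(\psi\Big(\frac Nt\Big)-\frac35\Big)\frac{dt}{\log t}=-\int_I\frac{t^2}{N\log t}\,d\Psi\Big(\frac Nt\Big)=O\Big(\frac{c^2}{N}\Big)=O(1).$$
Applying Theorem~\ref{the:equi} to $\Phi(y_1,y_2)=\psi(y_1)+\psi(y_2)-1$, we obtain
$$\sum_{p\in I,\ p\text{ prime}}\Big(\psi\Big(\frac ap\Big)+\psi\Big(\frac bp\Big)-1\Big)=\frac15\int_I\frac{dt}{\log t}+O\Big(\frac c{(\log c)^2}\Big).$$
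The right side is positive for large $c$, because $I$ has length $\frac c{10}-1$. Hence there is a prime $p\in I$ for which $\psi(a/p)$ and $\psi(b/p)$ are both positive. The fractional parts of $a/p$ and $b/p$ then exceed $\frac38$. Thus each of $a$ and $b$ is followed by a multiple of $p$ at a distance less than $\frac{5p}8\leq c$. Lemma~\ref{lem:common} with $k=p$ and Theorem~\ref{the:wolfgang} complete the proof.
\end{proof}

\section{The $e$-positivity of graphs with long threads}\label{sec:threads}

We now come to an obstruction that applies even when no connected partition is missing.

\begin{definition}\label{def:gap}
Let $G$ be a connected graph with $\ell$ threads, and let $D\geq20\ell$ be an integer. A thread is \emph{short} if its length is at most $D$, and \emph{long} if its length exceeds $D^{200\ell}$. We say that $G$ has a \emph{gap at $D$} if every thread is short or long, and at least one is long. The \emph{clusters} of $G$ are then the components that remain when the interior vertices of all long threads are deleted.
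\end{definition}

There are at most $\ell+1$ clusters. Each has size at most $(\ell-1)D+1$ and contains an end of a long thread. For a cluster $\Gamma$, form $\Gamma^\infty$ by attaching to $\Gamma$ one infinite path, called a \emph{ray}, in place of each end of a long thread that lies in $\Gamma$.

\begin{definition}\label{def:tiling}
A \emph{tiling} of $\Gamma$ is a collection of disjoint finite sets of vertices of $\Gamma^\infty$, again called \emph{blocks}, such that each block induces a connected subgraph and meets $\Gamma$, and the blocks together cover $\Gamma$. It is a \emph{$k$-tiling} if every block has size $k$.
\end{definition}

\begin{example}\label{ex:tiling}
For large $m$, the centre and the two adjacent leaves of $S(6m,6m-2,1,1)$ form a cluster with two rays. It has no $2$-tiling, since both leaves would have to share a block with the centre.
\end{example}

For the rest of this section, $G$ has $\ell$ threads and a gap at $D$, and $2\leq k\leq D$. We set
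$$W=D^2\geq400,\qquad Q=W^{2\ell+8},$$
and call a block \emph{special} if its size is not $k$. Our first lemma says that there are few tilings with few special blocks.

\begin{lemma}\label{lem:count}
Let $\Gamma$ be a cluster and $s\geq0$. The sum of $\prod_{B\in\mathcal T}w(B)$, over the tilings $\mathcal T$ of $\Gamma$ with exactly $s$ special blocks and no block larger than $W$, is at most $W^{2\ell+2s}$.
\end{lemma}

\begin{proof}
The sum is at most the number of ways to choose such a tiling together with a spanning tree of each block. This choice is determined by the set $F$ of edges of those trees, so we count the possibilities for $F$.

On each ray, $F$ consists of an initial segment of fewer than $W$ edges, giving at most $W$ possibilities. Orient each short thread of $\Gamma$, and record its first and last edges not in $F$, if there are any. This gives at most $\binom{D+1}2+1\leq W$ possibilities for each short thread. A long thread accounts for at most two rays, so we have at most $W^{2\ell}$ possibilities so far.

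Between the two recorded edges, a short thread is divided into blocks that are intervals. This division is determined by its special blocks, as all the other intervals have size $k$. The short threads contain fewer than $W^2$ intervals altogether, so there are at most $W^{2s}$ ways to select at most $s$ of them.
\end{proof}

Next we choose the numbers $t_j$ for Lemma~\ref{lem:test}. We want $t_k$ to be close to 1, all other $t_j$ to be tiny, and one prescribed $t_j$ to be negative. We use the well-known phenomenon that a polynomial with a negative coefficient may have powers with nonnegative coefficients; see, for example, \cite{Handelman}. Let
$$R(u)=\sum_{i=0}^4r_iu^i=1+u-\tfrac14u^2+u^3+u^4.$$
Fix an integer $K\geq2$ with $kK\leq\ell D$, so that $k(K+2)\leq3\ell D\leq W$. Define
\begin{equation}\label{eq:weights}
\begin{aligned}
t_1&=Q^{-6},\\
t_{kj}&=kj\,r_{j-K+2}\,Q^{K-j-5}\qquad\text{for }\max(2,K-2)\leq j\leq K+2,
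\end{aligned}
\end{equation}
let $t_k$ be such that $\sum_jt_j=1$, and let all other $t_j$ be 0. In particular, $t_j=0$ for $j>W$, and
\begin{equation}\label{eq:sizes}
|t_j|\leq WQ^{-3}\quad(j\neq k),\qquad|t_k-1|\leq6WQ^{-3},\qquad t_{kK}\leq-Q^{-5}.
\end{equation}

\begin{lemma}\label{lem:positive}
The series $\exp(\sum_jt_jz^j/j)$ has nonnegative coefficients.
\end{lemma}

\begin{proof}
Let $y=z^k$ and $P(y)=y^{K-2}R(y/Q)$. Then
$$\sum_jt_j\frac{z^j}j=t_1z+\beta y+Q^{-3}\big(P(y)-P(0)\big),$$
where $\beta\geq t_k/k-Q^{-3}\geq1/Q$. It is therefore enough to show that $e^{\beta y}P(y)^m$ has nonnegative coefficients for every $m\geq0$. This is clear for $m=0$.

The coefficients of $R^2$ and $R^3$ are, respectively,
\begin{gather*}
1,\ 2,\ \tfrac12,\ \tfrac32,\ \tfrac{65}{16},\ \tfrac32,\ \tfrac12,\ 2,\ 1,\\
1,\ 3,\ \tfrac94,\ \tfrac52,\ \tfrac{135}{16},\ \tfrac{123}{16},\ \tfrac{191}{64},\ \tfrac{123}{16},\ \tfrac{135}{16},\ \tfrac52,\ \tfrac94,\ 3,\ 1.
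\end{gather*}
Every $R^m$ with $m\geq2$ is a product of copies of these two polynomials, which settles $m\geq2$.

For $m=1$, let $\theta=1/(\beta Q)\in(0,1]$. The coefficient of $y^i$ in $e^{\beta y}R(y/Q)$ is at least
$$\frac{\beta^i}{i!}\,\theta i\Big(1-\tfrac14\theta(i-1)+\theta^2(i-1)(i-2)\Big).$$
If $\theta(i-1)\leq4$, then the first term in the bracket outweighs the second. Otherwise $\theta(i-2)\geq3$, and the third term outweighs the second.
\end{proof}

The small weight $t_1$ is there to make a long path forget its length modulo $k$. Let $u_m=Z_{P_m}$, where $P_m$ is the path of size $m$, and let $u_0=1$. The next lemma is a quantitative renewal theorem, which we prove directly because the $t_j$ are not all nonnegative.

\begin{lemma}\label{lem:paths}
There is a number $u_\infty>0$ such that $|u_m/u_\infty-1|\leq Q^{15}e^{-Q/2}$ for all $m\geq Q^8$.
\end{lemma}

\begin{proof}
The connected partitions of a path correspond to compositions, and $\sum_jt_j=1$, so
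$$\sum_{m\geq0}u_mz^m=\frac1{1-\sum_jt_jz^j}=\frac1{(1-z)U(z)},\qquad U(z)=\sum_jt_j(1+z+\cdots+z^{j-1}).$$
Write $U=t_1+SV$, where
$$S=1+z+\cdots+z^{k-1},\qquad V=\sum_{j\geq1}t_{kj}(1+z^k+\cdots+z^{k(j-1)}).$$

We first bound $|U|$ from below for $|z|\leq1$. By \eqref{eq:sizes} we have $|V-1|\leq6W^2Q^{-3}\leq\frac1{16k}$, so $|V|\geq\frac12$ and $|1/V-1|\leq\frac1{8k}$. Suppose that $|1-z|\geq\frac1{2k}$. Then $\re(1-z)\geq\frac12|1-z|^2\geq\frac1{4k}|1-z|$, and so
$$\re\frac{(1-z)U}V=\re(1-z^k)+t_1\re\frac{1-z}V\geq\frac{t_1}{8k}|1-z|.$$
Hence $|U/V|\geq\frac{t_1}{8k}$. If instead $|1-z|<\frac1{2k}$, then $|z^i-1|\leq\frac12$ for $0\leq i<k$. Thus $\re S\geq1$ and $|U/V|\geq1-2t_1\geq\frac{t_1}{8k}$. In both cases
$$|U(z)|\geq\frac{t_1}{16k}\geq\frac{Q^{-6}}W.$$

The polynomial $U$ has degree less than $W$ and coefficients of absolute value at most 2, so $|U'(z)|\leq3W^2$ for $|z|\leq1+1/W$. Let $\eta=Q^{-7}$. Since $Q\geq6W^3$, it follows that $|U(z)|\geq Q^{-6}/(2W)\geq Q^{-7}$ for $|z|\leq1+\eta$. Cauchy's estimate now gives $1/U=\sum_ig_iz^i$ with $|g_i|\leq Q^7(1+\eta)^{-i}$.

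Finally, $u_m=g_0+\cdots+g_m$ and $U(1)=t_1+kV(1)\in(0,Q]$. With $u_\infty=1/U(1)$ we obtain
$$|u_m/u_\infty-1|\leq Q\sum_{i>m}|g_i|\leq Q^{15}(1+\eta)^{-m}\leq Q^{15}e^{-\eta m/2},$$
and the result follows.
\end{proof}

We can now prove our criterion.

\begin{theorem}\label{the:local}
Let $G$ be a connected graph with a gap at $D$, and let $2\leq k\leq D$. If some cluster of $G$ has no $k$-tiling, then $G$ is not $e$-positive.
\end{theorem}

\begin{proof}
Suppose that $G$ is $e$-positive and that the cluster $\Gamma_0$ has no $k$-tiling.

We begin with the other clusters. A block of size at most $W$ cannot traverse a long thread, so it meets at most one cluster. In a connected partition of $G$ into such blocks, the blocks meeting a given cluster therefore form a tiling of it. By Theorem~\ref{the:wolfgang}, $G$ has a connected partition in which all blocks but one have size $k$, and that one has size at most $k$. The exceptional block must meet $\Gamma_0$. Hence every other cluster has a $k$-tiling.

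Let $K$ be the least positive integer such that $\Gamma_0$ has a tiling with one block of size $kK$ and all other blocks of size $k$. We may take as a single block the whole of $\Gamma_0$ together with fewer than $k$ vertices of a ray, so $K$ exists and $kK\leq\ell D$. Also $K\geq2$, as there is no $k$-tiling. Define the $t_j$ by \eqref{eq:weights} using this $K$, and for each cluster $\Gamma$ let
$$f(\Gamma)=\sum_{\mathcal T}\wt(\mathcal T),\qquad\wt(\mathcal T)=\prod_{B\in\mathcal T}w(B)\,t_{|B|},$$
where $\mathcal T$ runs over the tilings of $\Gamma$ with no block larger than $W$.

A tiling has at most $W$ blocks, so by \eqref{eq:sizes} its factors $t_k$ have a product in $[\frac12,2]$. By Lemma~\ref{lem:count} and \eqref{eq:sizes}, the tilings of $\Gamma$ with exactly $s$ special blocks satisfy
\begin{equation}\label{eq:level}
\sum|\wt(\mathcal T)|\leq2W^{2\ell+2s}(WQ^{-3})^s=2QW^{-8}(W^3Q^{-3})^s.
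\end{equation}
Summing over $s$, we see that the sum of $|\wt(\mathcal T)|$ over all tilings of $\Gamma$ is at most $Q$.

If $\Gamma\neq\Gamma_0$, then the $k$-tilings contribute at least $\frac12$ to $f(\Gamma)$. By \eqref{eq:level}, the remaining tilings contribute at most $4Q^{-2}$ in absolute value. Thus
\begin{equation}\label{eq:other}
f(\Gamma)\geq\tfrac14\qquad(\Gamma\neq\Gamma_0).
\end{equation}

For $\Gamma_0$, every tiling has a special block. If there is exactly one, then by the minimality of $K$ the tiling has weight 0 unless this block has size $1$, $kK$, $k(K+1)$ or $k(K+2)$. Using Lemma~\ref{lem:count}, we estimate the contributions to $f(\Gamma_0)$ as follows.
\begin{itemize}
\item One special block, of size $kK$. There is at least one such tiling and all have negative weight, so by \eqref{eq:sizes} they contribute at most $-\frac12Q^{-5}$.
\item One special block, of size 1. These contribute at most $2W^{2\ell+2}Q^{-6}=2W^{-6}Q^{-5}$ in absolute value.
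\item One special block, of size $k(K+1)$ or $k(K+2)$. The corresponding $t_j$ are at most $WQ^{-6}$, so these contribute at most $2W^{-5}Q^{-5}$.
\item Two or more special blocks. By \eqref{eq:level}, these contribute at most $4W^{-2}Q^{-5}$ in absolute value.
\end{itemize}
Since $W\geq400$, we conclude that
\begin{equation}\label{eq:negative}
f(\Gamma_0)\leq-\tfrac14Q^{-5}.
\end{equation}

It remains to compare $Z_G$ with the product of the $f(\Gamma)$. Only connected partitions with no block larger than $W$ contribute to $Z_G$. Such a partition amounts to an arbitrary tiling of each cluster by blocks of size at most $W$, together with an arbitrary connected partition of the uncovered middle part of each long thread $E$. This middle part is a path, whose size $m_E$ depends on the tilings and satisfies
$$m_E\geq W^{100\ell}-2W\geq W^{16\ell+64}=Q^8.$$
Therefore
$$Z_G=\sum_{(\mathcal T_\Gamma)}\ \prod_\Gamma\wt(\mathcal T_\Gamma)\prod_{E\text{ long}}u_{m_E}.$$
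Let $h\leq\ell$ be the number of long threads, and let $\xi=Q^{15}e^{-Q/2}$. By Lemma~\ref{lem:paths}, the last product differs from $u_\infty^h$ by at most $((1+\xi)^\ell-1)u_\infty^h\leq2\ell\xi u_\infty^h$. There are at most $\ell+1$ clusters, so
$$\Big|\frac{Z_G}{u_\infty^h}-\prod_\Gamma f(\Gamma)\Big|\leq2\ell\xi Q^{\ell+1}\leq Q^{\ell+17}e^{-Q/2}<Q^{-\ell-6},$$
where the last step uses $2\ell+23\leq W\leq Q^{1/10}$. On the other hand, \eqref{eq:other} and \eqref{eq:negative} give
$$\prod_\Gamma f(\Gamma)\leq-4^{-\ell-1}Q^{-5}\leq-Q^{-\ell-6}.$$
Hence $Z_G<0$, which contradicts Lemmas~\ref{lem:test} and~\ref{lem:positive}.
\end{proof}

\section{The $e$-positivity of trees and cut vertices}\label{sec:trees}

To apply Theorem~\ref{the:local} we need a gap, and a large graph with few threads always has one.

\begin{lemma}\label{lem:gap}
Let $G$ be an $n$-vertex connected graph with $\ell$ threads, and let $D_0\geq20\ell$ be an integer. If $n\geq D_0^{\,2(200\ell)^\ell}$, then $G$ has a gap at some $D\geq D_0$.
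\end{lemma}

\begin{proof}
Let $D_i=D_0^{\,(200\ell)^i}$. Since $G$ has at least $n-1\geq D_\ell^2-1>\ell D_\ell$ edges, some thread has length greater than $D_\ell$. The lengths of the other $\ell-1$ threads must miss one of the $\ell$ disjoint intervals $(D_i,D_{i+1}]$ with $0\leq i<\ell$. Then $G$ has a gap at $D_i$.
\end{proof}

This yields an explicit criterion for cut vertices.

\begin{theorem}\label{the:explicit}
Let $G$ be an $n$-vertex connected graph with $\ell$ threads, and with a cut vertex whose deletion leaves components of sizes $c_1\geq\cdots\geq c_d$, where $d\geq4$. If
$$n\geq\big(20\ell(c_3+1)\big)^{2(200\ell)^\ell},$$
then $G$ is not $e$-positive.
\end{theorem}

\begin{proof}
Let $v$ be the cut vertex, let $C_3$ and $C_4$ be the components of sizes $c_3$ and $c_4$, and let $k=c_3+1$. By Lemma~\ref{lem:gap}, $G$ has a gap at some $D\geq20\ell k$.

Since $v$ is a node, any thread that meets $C_i$, where $i\in\{3,4\}$, lies within $C_i\cup\{v\}$. It has length at most $k$ and so is short. Thus $C_3$ and $C_4$ lie in the cluster $\Gamma$ containing $v$, and no ray is attached to any of their vertices.

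In a $k$-tiling of $\Gamma$, the block containing $v$ would have only $c_3$ other vertices, so it would omit some vertex of $C_3\cup C_4$. The block containing that vertex would lie in $C_3$ or in $C_4$, and so have size less than $k$. Hence $\Gamma$ has no $k$-tiling, and Theorem~\ref{the:local} applies.
\end{proof}

Theorem~\ref{the:third} removes the dependence on $c_3$, and we arrive at our main result.

\begin{theorem}\label{the:main}
There is an absolute constant $n_0$ with the following property. Let $G$ be a connected graph with $n\geq n_0$ vertices and at most
$$\frac{\log\log n}{24\log\log\log n}$$
threads. If $G$ has a cut vertex whose deletion leaves $d\geq4$ connected components, then $G$ is not $e$-positive.

In particular, if $T$ is a tree with $n\geq n_0$ vertices, at most
$$\frac{\log\log n}{48\log\log\log n}$$
leaves, and a vertex of degree $d\geq4$, then $T$ is not $e$-positive.
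\end{theorem}

\begin{proof}
Let $\ell\geq4$ be the number of threads, and suppose that $G$ is $e$-positive. Theorem~\ref{the:third} with $\epsilon=\frac1{12}$ gives $\log c_3\leq(\log n)^{3/4}$. Since $n$ is large, it follows that
$$\log\big(20\ell(c_3+1)\big)\leq2(\log n)^{3/4}.$$
The hypothesis on $\ell$ gives $24\ell\log\ell\leq\log\log n$. As $200\ell\leq\ell^5$, we have
$$4(200\ell)^\ell\leq\ell^{6\ell}\leq(\log n)^{1/4}.$$
Multiplying the two inequalities gives $2(200\ell)^\ell\log(20\ell(c_3+1))\leq\log n$. By Theorem~\ref{the:explicit}, $G$ is not $e$-positive, a contradiction.

For the second part, a tree has fewer than twice as many threads as leaves, and deleting a vertex of degree $d$ from it leaves $d$ components.
\end{proof}

\begin{corollary}\label{cor:finite}
If a connected graph has a cut vertex whose deletion leaves at least four connected components, then only finitely many of its subdivisions are $e$-positive.

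Likewise, for each $L$ there are only finitely many $e$-positive trees with at most $L$ leaves and a vertex of degree at least $4$.
\end{corollary}

\begin{proof}
Subdividing changes neither the number of threads nor the number of components left by the cut vertex. In both statements the number of threads is therefore bounded, and Theorem~\ref{the:main} bounds the number of vertices.
\end{proof}

\begin{remark}
Four cannot be replaced by three in Theorem~\ref{the:main} or Corollary~\ref{cor:finite}, since every $S(m+1,m,1)$ is an $e$-positive subdivision of the claw \cite{DFvW}.
\end{remark}

Theorem~\ref{the:local} also applies to graphs of maximum degree 3.

\begin{example}\label{ex:subcubic}
Suppose that a connected graph $G$ with $\ell$ threads contains a path $v_1v_2v_3v_4v_5$ whose vertices have degrees $1,3,2,3,1$ in $G$. Whenever $G$ has a gap, these five vertices lie in one cluster. A $2$-tiling of it would contain $\{v_1,v_2\}$ and $\{v_4,v_5\}$, leaving no partner for $v_3$. By Lemma~\ref{lem:gap} and Theorem~\ref{the:local}, $G$ is not $e$-positive if it has at least $(20\ell)^{2(200\ell)^\ell}$ vertices.
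\end{example}

\section{Further avenues}\label{sec:further}

The statement one would most like is Theorem~\ref{the:main} with no condition on the size or on the threads. We have neither proved nor disproved it, even for trees. By the results of \cite{Tom} and those above, a large $n$-vertex counterexample must have all of the following properties.
\begin{itemize}
\item The cut vertex leaves exactly four components, and one of them is a single vertex.
\item The third largest component has size $c_3\leq\exp((\log n)^{2/3+o(1)})$.
\item The number $\ell$ of threads exceeds $\log\log n/(24\log\log\log n)$.
\item There is no gap at any $D\geq\max(20\ell,c_3+1)$.
\end{itemize}
The last property says that threads occur at every scale between this lower bound and the length of the longest thread. Our proof depends on separating scales, so such graphs appear to require a new idea. Those whose threads grow steadily longer with their distance from the cut vertex would be a natural place to look, either for a proof or for a counterexample.

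A second avenue is to sharpen Theorem~\ref{the:third}. The exponent $\frac23$ comes solely from the range of Theorem~\ref{the:equi}, so a wider range there would lower the threshold, through Lemma~\ref{lem:common}.

\end{document}
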